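\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Anomalous dissipation for the magneto-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the magneto-geostrophic equation, the Moffatt--Loper model of convection in the Earth's core, dissipates buoyancy variance at a level which does not vanish with the diffusivity $\kappa$. Without a source, there are fixed smooth initial data for which a fixed amount of variance is lost, along a sequence $\kappa\to0$, in every time interval $[0,T]$. Such data are generic in a Gevrey ball and dense in a $C^\infty$-open set of vertically odd functions. With a source, the same conclusion holds for every datum in an explicit open dense subset of $C^\infty$ and a generic source of class $C^N$, with $N$ arbitrary. Both results allow a small viscosity. Finally, for the source $\sin 2x_3$ we construct steady solutions of bounded variance whose dissipation rate converges to a positive limit as $\kappa\to0$.
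\end{abstract}

\maketitle

\section{Introduction}

The magnetic field of the Earth is sustained by convection in the liquid outer core. Buoyancy is supplied to this fluid at large scales, while its variance can be destroyed only by molecular diffusion, which is extremely weak. A turbulent description of the core thus rests on the expectation that the destruction of variance persists as the diffusivity tends to zero. This is known as \emph{anomalous dissipation}. We prove that it occurs in the model of Moffatt and Loper \cite{ML94}, on which Moffatt \cite{M08} based his theory of magnetostrophic turbulence.

The model neglects inertia and linearizes the magnetic field about the uniform field $e_2$. With the Elsasser number set to one, the velocity $u$ and the magnetic perturbation $b$ are determined by the buoyancy $\theta$ through
\begin{align*}
e_3\times u=-\nabla P+\partial_2b+\theta e_3+\nu\Delta u,\qquad \partial_2u+\Delta b=0,\qquad \nabla\cdot u=\nabla\cdot b=0 .
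\end{align*}
Eliminating $P$ and $b$ on $\T^3=(\R/2\pi\Z)^3$ leads to the \emph{magneto-geostrophic} (MG) equation
\begin{align}\label{MG}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta+S,\qquad u=M\theta,\qquad\theta(\cdot,0)=\theta_0 .
\end{align}
Here $S$ is a given source, and $\kappa>0$ and $\nu\ge0$ are the dimensionless diffusivity and viscosity, called $\varepsilon_\kappa$ and $\varepsilon_\nu$ in \cite{FS15}. The Fourier multiplier $M$ is set to zero on $\{k_3=0\}$, and elsewhere its symbol is
\begin{align}\label{symbol}
\widehat M(k)=\frac1D\Big(k_2k_3|k|^2-k_1k_3B,\ -k_1k_3|k|^2-k_2k_3B,\ (k_1^2+k_2^2)B\Big),
\end{align}
where $B=k_2^2+\nu|k|^4$ and $D=|k|^2k_3^2+B^2$. Since $u$ is divergence free, smooth solutions satisfy
\begin{align}\label{energy}
\tfrac12\|\theta(T)\|_{L^2}^2+\cE(T)=\tfrac12\|\theta_0\|_{L^2}^2+\int_0^T\!\!\int S\theta,\qquad \cE(T)=\kappa\int_0^T\|\nabla\theta\|_{L^2}^2\,dt .
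\end{align}
The question is whether $\cE(T)$ can stay away from zero as $\kappa\to0$ while $\theta_0$ and $S$ are held fixed.

For $\kappa>0$ the equation is globally well-posed, by work of Friedlander and Vicol \cite{FV11a,FV12} and of Friedlander and Suen \cite{FS15,FS18}. The known results on the limit $\kappa\to0$ exclude an anomaly. For fixed $\nu>0$ the operator $M$ is smoothing, and $\cE(T)\to0$ when $S=0$ and $\theta_0\in H^1$ \cite[Theorem 2.5]{FS15}. For $\nu=0$ and real-analytic data the solutions converge in an analytic norm for a short time \cite{FS21}. Long time averages show no anomaly when the constitutive law has order zero and a first order damping is added \cite{FS26}; see also \cite{CTV14}.

On the other hand, $M$ has order one when $\nu=0$, and the equation with $\kappa=\nu=0$ is ill-posed in Sobolev spaces \cite{FV11b}. Stratified states have unstable eigenvalues of size $1/\kappa$ \cite{FV11b}, which persist for $\nu\lesssim\kappa^3$ \cite[Section 7]{FS15}. The nonlinear instability deduced from them in \cite{FV11b} is for fixed $\kappa$. Convex integration gives weak solutions with $\kappa=\nu=0$ that do not conserve variance \cite{S11,IV15}, but it does not show that they are limits of solutions to \eqref{MG}. For other equations, anomalous dissipation has been obtained by designing a rough drift for a passive scalar \cite{DEIJ22,AV25,BSW26}, or a family of forces for the Navier--Stokes equations \cite{BD23,CP26}. We know of no earlier example for \eqref{MG}.

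We establish anomalous dissipation in three settings:
\begin{enumerate}
\item with no source, for fixed smooth data near a stratified state and $\nu\lesssim\kappa^3$;
\item with a generic source $S(x,t)$ of class $C^N$, for an open dense set of smooth data and $\nu\le\kappa^\alpha$, $\alpha>1$;
\item with the source $\sin2x_3$, for steady solutions and $\nu=0$.
\end{enumerate}

In the first setting an exponentially small wave, with horizontal frequency of order $(\kappa^{-1},\kappa^{-1/2})$, grows to an amplitude independent of $\kappa$. It then needs only a time $\kappa$ to dissipate a fixed amount. The difficulty is that the nonlinearity acts on general perturbations of such a wave much faster than the wave grows. We control it by a null structure of \eqref{symbol}, in a norm measuring analyticity along the wave fronts. The passage from linear to nonlinear growth is in the tradition of Grenier \cite{G00} and M\'etivier \cite{Me05}, with norms of Foias--Temam type \cite{FT89}.

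The second setting uses a different mechanism. A short wave whose wave vector is tilted away from $e_1$ by the mean shear grows like $t^R$, where $R=-\partial_2\theta/\partial_3u_1$. Near a generic zero of $\partial_3u_1$ this exponent is as large as we please. A long succession of weak waves of this kind drains the variance of the mean field. We use short wave asymptotics as in \cite{FVi91,LH91}, prescribe the mean flux as in convex integration \cite{S11,IV15}, and absorb the seeds and the errors into the source, as C\'ordoba and Mart\'inez-Zoroa \cite{CM24} do to produce singularities.

In the third setting the solutions have their spectrum on a plane, a reduction used in \cite{FRV12,L18}. Here the plane depends on $\kappa$, and the limiting mean profile is neutrally stable to the convecting wave, in the spirit of Malkus \cite{Ma54}.

Section~2 contains the statements and Section~3 two preliminary lemmas. The three settings are treated in Sections~4, 5 and 6, which are independent of one another.

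\section{Main results}

Integrals over tori are taken with respect to normalized measure. A \emph{solution} of \eqref{MG} is a weak solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$ which satisfies \eqref{energy} as an inequality. Our statements hold for every such solution, so we make no use of global regularity. A property is \emph{generic} if it holds on a countable intersection of dense open sets. Given a sequence $(\kappa_j,\nu_j)$ with $\kappa_j\to0$, we write $\cE_j$ for the dissipation of the corresponding solution. We are concerned with the property
\begin{align}\label{AD}
\limsup_{j\to\infty}\cE_j(T)\ge c\qquad\text{for every }T\in(0,1].
\end{align}

For $\rho\ge0$, let $G^\rho$ be the space of real functions on $\T^3$ which are odd in $x_3$ and satisfy
\begin{align*}
\|f\|_{G^\rho}=\sum_k(1+|k|)^2e^{\rho(|k_1|^{1/2}+|k_2|+|k_3|)}|\hat f(k)|<\infty .
\end{align*}
Oddness is preserved by the unforced equation, and $G^\rho\subset C^\infty$ for $\rho>0$.

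\begin{theorem}\label{T1}
Let $S=0$ and let $\Theta(x_3)$ be a nonzero odd trigonometric polynomial. There are $\eps_0,c_0>0$ depending only on $\Theta$, and for each $\rho\in(0,1]$ a constant $c>0$, with the following property. If $\kappa_j\to0$ and $0\le\nu_j\le c_0\kappa_j^3$, then \eqref{AD} holds for generic $\theta_0$ in the ball $\{\|\theta_0-\Theta\|_{G^\rho}<\eps_0\}$.

In particular, every smooth $\theta_0\in G^0$ with $\|\theta_0-\Theta\|_{G^0}<\eps_0$ is a $C^\infty$ limit of smooth data, each of which satisfies \eqref{AD} for some $c>0$.
\end{theorem}

Let $M^0$ denote $M$ with $\nu=0$. Let $\mathcal U$ be the set of $\theta_0\in C^\infty(\T^3)$ such that, at some point of $\T^3$,
\begin{align}\label{H}
\partial_3M^0_1\theta_0=0,\qquad\nabla\partial_3M^0_1\theta_0\ne0,\qquad\partial_2\theta_0\ne0 .
\end{align}

\begin{theorem}\label{T2}
The set $\mathcal U$ is open and dense in $C^\infty(\T^3)$. For every $\theta_0\in\mathcal U$, every integer $N\ge1$ and every $\alpha>1$ there is $c>0$ with the following property. If $\kappa_j\to0$ and $0\le\nu_j\le\kappa_j^\alpha$, then \eqref{AD} holds for generic $S\in C^N(\T^3\times[0,1])$.
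\end{theorem}

\begin{theorem}\label{T3}
Let $\nu=0$, $S=\sin2x_3$ and $d>0$. For all small $\kappa>0$, equation \eqref{MG} has a smooth steady solution $\theta^\kappa$, odd in $x_3$, such that
\begin{align*}
\sup_\kappa\|\theta^\kappa\|_{L^2}<\infty,\qquad\lim_{\kappa\to0}\kappa\|\nabla\theta^\kappa\|_{L^2}^2=d .
\end{align*}
Moreover $\theta^\kappa$ converges weakly in $L^2$ to the $\pi$-periodic function of $x_3$ which equals $d(\pi-2x_3)$ on $(0,\pi)$.
\end{theorem}

\begin{remark}
In Theorems~\ref{T1} and \ref{T2} neither $\theta_0$ nor $S$ depends on $j$. By \eqref{energy}, there is a subsequence all of whose weak limits satisfy $\limsup_{t\to0^+}\|\theta(t)\|^2_{L^2}\le\|\theta_0\|_{L^2}^2-2c$. The loss of variance is thus instantaneous. By \cite{FS15} and \cite{FS21}, Theorem~\ref{T1} fails for fixed $\nu>0$, and it fails for real-analytic data.
\end{remark}

\begin{remark}
We do not know whether $\limsup$ can be replaced by $\liminf$ in \eqref{AD}. The proofs do give a lower bound for \emph{all} small $\kappa$ if one allows a perturbation of a trigonometric polynomial datum which tends to zero in $G^\rho$, or of a smooth source which tends to zero in $C^N$. We make no claim about the stability of the solutions in Theorem~\ref{T3}.
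\end{remark}

\section{Preliminaries}

We write $k=(h,n)$ with $h=(k_1,k_2)$ and $n=k_3$, and $h\wedge h'=k_1k_2'-k_2k_1'$. For $h\ne0$ and $\beta\ge0$ we set
\begin{align*}
\beta(h)=\frac{k_2^2+\nu|h|^4}{|h|},\qquad\mu_\beta(n)=\frac{\beta}{n^2+\beta^2},\qquad m_h(n)=\frac{\widehat M_3(h,n)}{|h|}.
\end{align*}
Note that $\widehat M(0,n)=0$.

\begin{lemma}\label{Lsym}
For all $\nu\ge0$, $h\neq0$, $n\ne0$ and $k'=(h',n')$,
\begin{gather}
|\widehat M(k)|\le2|k|,\qquad|\widehat M(k)\cdot k'|\le|h\wedge h'|+|h'|+|h||n'|,\label{null}\\
0\le m_h(n)\le\frac1{2|n|},\qquad|m_h(n)-\mu_{\beta(h)}(n)|\le\frac1{|h|}.\label{m}
\end{gather}
\end{lemma}

\begin{proof}
We have $(\widehat M_1,\widehat M_2)=n|k|^2D^{-1}(k_2,-k_1)-nBD^{-1}h$. The first three bounds follow from $D\ge n^2|k|^2$ and $D\ge2|n||k|B$.

For the last one, let $s=|k|^2/|h|^2$ and $B_0=|h|\beta(h)$, so that $B_0\le B\le s^2B_0$. We may assume $B_0>0$. Comparing $m_h=|h|/(sn^2|h|^2/B+B)$ with $\mu_{\beta(h)}=|h|/(n^2|h|^2/B_0+B_0)$ gives $s^{-2}\mu_{\beta(h)}\le m_h\le s\mu_{\beta(h)}$. Hence the difference is at most $2(s-1)\mu_{\beta(h)}\le|n|/|h|^2$. It is also at most $1/(2|n|)$, and the smaller of these two numbers is at most $1/|h|$.
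\end{proof}

\begin{lemma}\label{LBaire}
Fix a sequence $(\kappa_j,\nu_j)$ and $c>0$. Let the pair $(\theta_0,S)\in L^2(\T^3)\times L^2(\T^3\times(0,1))$ depend continuously on a parameter in an open subset of a Banach space. Let $\mathcal A_m$ be the set of parameters for which, for some $j\ge m$ and $t_*\le1/m$, there is a smooth solution on $[0,t_*]$ with $\cE_j(t_*)>c$. If every $\mathcal A_m$ is dense, then \eqref{AD} holds generically.
\end{lemma}

\begin{proof}
Let $\bar\theta$ be such a smooth solution, with source $\bar S$, and let $\theta$ be any solution with the same $(\kappa,\nu)$. We combine the energy inequality for $\theta$, the energy identity for $\bar\theta$, and the equation for $\theta$ tested against $\bar\theta$. For $g=\theta-\bar\theta$ this gives
\begin{align*}
\tfrac12\|g(t)\|_{L^2}^2+\kappa\int_0^t\|\nabla g\|_{L^2}^2\le\tfrac12\|g(0)\|_{L^2}^2+\int_0^t\!\!\int(S-\bar S-Mg\cdot\nabla\bar\theta)g .
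\end{align*}
Since $\|Mg\|_{L^2}\le2\|\nabla g\|_{L^2}$, Gronwall's inequality shows that $\cE_j(t_*)>c$ for all nearby parameters. Hence $\sup_{j\ge m}\cE_j(1/m)>c$ on an open set containing $\mathcal A_m$. We intersect these sets over $m$.
\end{proof}

\section{Unforced case when $S=0$}

All functions in this section are odd in $x_3$. Constants depend only on $\Theta$ unless a dependence is indicated.

We first identify the most unstable wave. On odd functions in $L^2(\T)$ consider the compact self-adjoint operator $A_\beta=-\mu_\beta^{1/2}\Theta'\mu_\beta^{1/2}$, and let $\sigma(\beta)$ be the top of its spectrum.

\begin{lemma}\label{Lsigma}
For $\beta>0$, $\sigma(\beta)$ is a positive simple eigenvalue. It attains its maximum $\sigma_*$ at some $\beta_*>0$, and $\sigma(\beta)\ge2\sigma_*\beta\beta_*/(\beta^2+\beta_*^2)$.
\end{lemma}

\begin{proof}
The substitution $w=\mu_\beta^{1/2}v$ gives
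\begin{align*}
\sigma(\beta)=\sup_w\frac{-\beta\int\Theta'|w|^2}{\|w'\|_{L^2}^2+\beta^2\|w\|_{L^2}^2},
\end{align*}
which is positive because $\Theta'<0$ somewhere. A maximizer solves $\sigma(\beta^2w-w'')=-\beta\Theta'w$ with $w(0)=0$, so the eigenvalue is simple. The function $\sigma$ is continuous and at most $C\min(\beta,1/\beta)$, so $\beta_*$ exists. If $w$ is a maximizer for $\beta_*$, optimality in $\beta$ gives $\|w'\|_{L^2}=\beta_*\|w\|_{L^2}$. Using this $w$ for other values of $\beta$ gives the inequality.
\end{proof}

If $\theta$ solves \eqref{MG}, then $a\theta(x,at)$ solves it with diffusivity $a\kappa$. We may therefore assume $\sigma_*=2$. We take $c_0=\beta_*/2$, assume $0\le\nu\le c_0\kappa^3$, and put
\begin{align*}
K_1=\lfloor1/\kappa\rfloor,\qquad K_2=\big\lfloor(\beta_*K_1-\nu K_1^4)^{1/2}\big\rfloor,\qquad h^0=(K_1,K_2),\qquad k^0=(h^0,0).
\end{align*}
Then $K_2$ is comparable to $\kappa^{-1/2}$, and $\beta(h^0)\to\beta_*$ as $\kappa\to0$. All limits below are uniform in $\nu$.

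In the fast time $\tau=t/\kappa$ the equation reads $\partial_\tau\theta+Q(\theta,\theta)=\kappa^2\Delta\theta$, where $Q(f,g)=\kappa Mf\cdot\nabla g$. Its linearization at $\Theta$ is $L=\kappa^2\Delta-\kappa\Theta'M_3$. Let $f_h(x_3)$ denote the horizontal Fourier coefficients of $f$, and put $p=\kappa|h|$. For $h\ne0$ the operator $L$ acts on $f_h$ by
\begin{align*}
L_h=-p^2+\kappa^2\partial_3^2-p\Theta'm_h .
\end{align*}
We have $m_h^{1/2}L_h=H_hm_h^{1/2}$, where $H_h=-p^2+\kappa^2\partial_3^2-pm_h^{1/2}\Theta'm_h^{1/2}$ is self-adjoint. By \eqref{m},
\begin{align}\label{Hh}
\big\|H_h+p^2-\kappa^2\partial_3^2-pA_{\beta(h)}\big\|\le C(\kappa p)^{1/2},\qquad H_h\le2p-p^2+C(\kappa p)^{1/2}.
\end{align}

The following inequality transfers bounds from $H_h$ to $L_h$. Let $\varpi:\Z\to[1,\infty)$ satisfy $\varpi(0)=1$ and $\varpi(n+n')\le\varpi(n)e^{2|n'|}$. For each $\vartheta>0$ there is $C_\vartheta\ge1$, independent of $\varpi$ and $h$, such that
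\begin{align}\label{compact}
\sum_n\varpi\,|(\Theta'm_hf)^\wedge|\le\vartheta\sum_n\varpi|\hat f|+C_\vartheta\|m_h^{1/2}f\|_{L^2}.
\end{align}
Indeed, multiplication by $\Theta'$ is bounded uniformly in $\varpi$. One then uses $m_h\le1/(2|n|)$ for $|n|>C/\vartheta$ and the Cauchy--Schwarz inequality for the other $n$.

Fix $\rho\in(0,1]$ and let $\|f\|_Z=\sum_ne^{\rho|n|}|\hat f(n)|$. For small $\eta>0$ define
\begin{align*}
\ell(k)=\frac{K_2}{K_1}|k_1|+|k_2|+|k_3|,\qquad\mathcal B=\{h:\ \ell(h-h^0,0)\le\eta K_2\}.
\end{align*}

\begin{lemma}\label{Ldich}
There are $C_1>0$ and $\gamma\in(0,\frac14]$ such that the following holds if $\eta$ is small, $\kappa$ is small in terms of $\eta$, and $h\in\mathcal B$. The operator $L_h$ has an eigenvalue $\lambda_h\in[1-C_1\eta^2,2]$ with an eigenfunction $\phi_h$ satisfying $\|\phi_h\|_{L^2}\ge1$ and $\|\phi_h\|_Z\le C$. There is a projection $P_h$ onto its span which commutes with $L_h$, and as operators on $Z$
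\begin{align*}
\|P_h\|\le C,\qquad\|e^{\tau L_h}(1-P_h)\|\le Ce^{(1-2\gamma)\tau}\quad(\tau\ge0).
\end{align*}
\end{lemma}

\begin{proof}
On $\mathcal B$ we have $p=1+O(\eta)$ and $\beta(h)=\beta_*+O(\eta)$. The normalized top eigenfunctions of $A_{\beta(h)}$ are bounded in $H^1$. By \eqref{Hh} and the min-max principle, the top eigenvalue of $H_h$ is $\lambda_h=p\sigma(\beta(h))-p^2+o(1)$. By Lemma~\ref{Lsigma} it is at least $1-C_1\eta^2$. Since $\sigma(\beta_*)$ is simple, the rest of the spectrum lies below $1-2\gamma$ for a fixed $\gamma\in(0,\frac14]$.

Let $v_h$ be a unit eigenvector for $\lambda_h$, and set
\begin{align*}
\phi_h=-p(\lambda_h+p^2-\kappa^2\partial_3^2)^{-1}\Theta'm_h^{1/2}v_h,\qquad P_hf=\langle m_h^{1/2}f,v_h\rangle\phi_h .
\end{align*}
Then $m_h^{1/2}\phi_h=v_h$, so $L_h\phi_h=\lambda_h\phi_h$ and $\|\phi_h\|_{L^2}\ge1$. We apply \eqref{compact} to $\phi_h$ with $\vartheta=\frac14$ and $\varpi=e^{\rho\min(|n|,n_0)}$, and let $n_0\to\infty$. This gives $\|\phi_h\|_Z\le C$.

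If $P_hf=0$ and $f(\tau)=e^{\tau L_h}f$, then $\|m_h^{1/2}f(\tau)\|_{L^2}\le e^{(1-2\gamma)\tau}\|f\|_Z$. By \eqref{compact} with $\vartheta=\frac14\le p$, we get $\frac d{d\tau}\|f(\tau)\|_Z\le Ce^{(1-2\gamma)\tau}\|f\|_Z$. Integration gives the last bound.
\end{proof}

Now fix a trigonometric polynomial $\theta_0$ with $\|\theta_0-\Theta\|_{G^\rho}<\eps_0$, where $\eps_0$ is chosen below. From here on $\kappa$ is also small in terms of $\theta_0$ and $\rho$.

\begin{lemma}\label{Lback}
There is $T_0>0$, independent of $\kappa$ and $\nu$, such that \eqref{MG} has an analytic solution $\bar\theta$ on $[0,T_0]$ with datum $\theta_0$, and $\zeta=\bar\theta-\Theta$ satisfies
\begin{align}\label{back}
\sum_k(1+|k|)^2e^{\rho\ell(k)}|\hat\zeta(k,t)|\le2\eps_0 .
\end{align}
\end{lemma}

\begin{proof}
Let $|k|_1=|k_1|+|k_2|+|k_3|$ and $Y=\sum(1+|k|)e^{r(t)|k|_1}|\hat{\bar\theta}|$. Let $Y_1$ be the same sum with an extra factor $|k|_1$. By \eqref{null}, Galerkin approximations satisfy $\dot Y\le(\dot r+4Y)Y_1$. With $r=2-5Y(0)t$ we obtain a solution with $Y\le Y(0)$ as long as $r\ge\frac32$. By the equation, $\partial_t\bar\theta$ is then uniformly bounded in the norm of \eqref{back}. At $t=0$ the sum in \eqref{back} is less than $\eps_0$, because $\theta_0-\Theta$ has finitely many modes and $K_2/K_1\to0$.
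\end{proof}

The linearization at $\bar\theta$ is $L+E$, where $Ef=-Q(\zeta,f)-Q(f,\zeta)$. By \eqref{null},
\begin{align}\label{E}
|\widehat{Ef}|\le4\,\big(|k||\hat\zeta|\big)*\big(\kappa|k||\hat f|\big).
\end{align}
Because of $E$, the growth rate of a wave depends on the position. A wave which is uniform at the initial time would concentrate on a small set, so we prescribe it at the final time instead.

Let $\Pi$ be the Fourier projection onto $\{\ell(k-k^0)\le\eta K_2\}$. On this set $\kappa|k|\le3$ and $|k_1|^{1/2}+|k_2|+|k_3|\le C_2K_2$, with $C_2$ independent of $\eta\le1$. Put
\begin{align*}
C_3=2C_2+2,\qquad\tau_*=C_3\rho K_2,\qquad\mu=1-2C_1\eta^2,\qquad\mu'=1+\eta^2 .
\end{align*}
We fix $\eta$, depending only on $\Theta$, so small that Lemma~\ref{Ldich} applies and
\begin{align}\label{eta}
\mu\ge1-\gamma,\qquad\mu'\le2\mu,\qquad(\mu'-\mu)C_3\le\eta/4 .
\end{align}
Since $\kappa\tau_*\le C\kappa^{1/2}$, the bound \eqref{back} holds for $0\le\tau\le\tau_*$. We write $|f|_r=\sum_ke^{r\ell(k-k^0)}|\hat f(k)|$.

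\begin{lemma}\label{Llin}
If $\eps_0$ is small in terms of $\Theta$ alone, there is a complex-valued function $F=\Pi F$ on $[0,\tau_*]$ such that, with $R=(\partial_\tau-L-E)F$,
\begin{gather*}
|F(\tau)|_\rho\le Ce^{\mu(\tau-\tau_*)},\qquad|R(\tau)|_{\rho/2}\le Ce^{-\rho\eta K_2/4}e^{\mu'(\tau-\tau_*)},\\
\|\re F(0)\|_{G^\rho}\le e^{-\rho K_2},\qquad\|F_{h^0}(\tau)\|_{L^2}\ge\tfrac1{10}\quad\text{for }\tau_*-1\le\tau\le\tau_* .
\end{gather*}
\end{lemma}

\begin{proof}
We work with functions whose horizontal spectrum lies in $\mathcal B$. Let $P=\bigoplus P_h$, $E_\Pi=\Pi E\Pi$ and $F_*=\phi_{h^0}(x_3)e^{ik^0\cdot x}$. Consider the equation
\begin{align*}
G(\tau)=e^{\lambda_{h^0}(\tau-\tau_*)}F_*-\int_\tau^{\tau_*}e^{(\tau-s)L}PE_\Pi G\,ds+\int_0^\tau e^{(\tau-s)L}(1-P)E_\Pi G\,ds .
\end{align*}
By \eqref{back} and \eqref{E}, $|E\Pi f|_\rho\le24\eps_0|f|_\rho$. By Lemma~\ref{Ldich} and \eqref{eta}, the integral operator has norm at most $C\eps_0\eta^{-2}$ for the norm $\sup_\tau e^{-\mu(\tau-\tau_*)}|G|_\rho$. For small $\eps_0$ there is thus a solution, which is within $\frac1{100}$ of the first term in this norm. It satisfies $\partial_\tau G=(L+E_\Pi)G$.

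Set $F=\Pi G$ and $L'=-\kappa\Theta'M_3$. The operator $L'$ is uniformly bounded on the functions considered, for $|\cdot|_\rho$ and for $|\cdot|_{\rho/2}$, and
\begin{align*}
R=\Pi L'(1-\Pi)G-(1-\Pi)(L'+E)\Pi G .
\end{align*}
Since $|(1-\Pi)f|_{\rho/2}\le e^{-\rho\eta K_2/2}|f|_\rho$, the bound for $R$ follows from the last condition in \eqref{eta}. Next, $\|\re F(0)\|_{G^\rho}\le C\kappa^{-2}e^{(C_2-\mu C_3)\rho K_2}\le e^{-\rho K_2}$, as $\mu\ge\frac34$. Finally, on $[\tau_*-1,\tau_*]$ we have $\|F_{h^0}\|_{L^2}\ge e^{-2}-\frac1{100}-o(1)$.
\end{proof}

The next lemma shows that the linear approximation is valid up to an amplitude which does not depend on $\kappa$.

\begin{lemma}\label{Lnonlin}
If $\eps_0$ is small in terms of $\Theta$ alone, there is $\delta=\delta(\Theta,\rho)>0$ such that \eqref{MG} has a smooth solution $\theta=\bar\theta+\delta\re F+g$ for $0\le\tau\le\tau_*$, with $g(0)=0$ and $\|g\|_{L^2}\le\delta/100$.
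\end{lemma}

\begin{proof}
With $f=\delta\re F+g$, we must solve
\begin{align}\label{g}
\partial_\tau g=(L+E)g+\Gamma,\qquad\Gamma=-Q(f,f)-\delta\re R .
\end{align}
We prove an a priori bound in an analytic norm. It holds equally for the Galerkin truncations of \eqref{g}, since \eqref{Hh} bounds the compressions of $H_h$ from above. It therefore yields existence.

\smallskip\noindent{\bf Step 1: the nonlinear term.} Define the norm
\begin{align*}
\omega(k)=\frac{|k_1|}{K_1}+|l(k)|+|k_3|,\qquad l(k)=k_2-\frac{K_2}{K_1}k_1 ,
\end{align*}
and, for $0<r\le\rho/8$,
\begin{align*}
\|f\|_r=\sum_k(1+\omega)e^{r\omega}|\hat f|,\qquad\|f\|_r'=\sum_k(1+\omega)^2e^{r\omega}|\hat f| .
\end{align*}
We have $|h|\le2K_1\omega(k)$ and $|h\wedge h'|=|k_1l(k')-l(k)k_1'|\le K_1\omega(k)\omega(k')$. Since $\kappa K_1\le1$, \eqref{null} gives $\kappa|\widehat M(k)\cdot k'|\le3(1+\omega(k))(1+\omega(k'))$. Hence
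\begin{align}\label{Q}
\|Q(f,f)\|_r\le6\|f\|_r\|f\|_r' .
\end{align}
Moreover $\omega\le2\ell$ and $\omega(k^0)=1$, so $\|\re f\|_r'\le C_\rho|f|_{\rho/2}$.

\smallskip\noindent{\bf Step 2: the linear terms.} Let $Z_h$ be the part of the sum $\|g\|_r$ with horizontal frequency $h$. Put $V_0=0$ and, for $h\ne0$,
\begin{align*}
V_h=(1+\omega(h,0))e^{r\omega(h,0)}\|m_h^{1/2}g_h\|_{L^2}\le Z_h .
\end{align*}
Let $\vartheta=\eta^2/10$, $a=\vartheta/C_\vartheta$ and $\mathcal N=\sum_h(V_h+aZ_h)$, and let $r=r(\tau)$ be decreasing.

By \eqref{Hh}, the operator $L$ contributes at most $((2+\vartheta)p-p^2+C\kappa/\vartheta)V_h$ to $\dot V_h$. By \eqref{compact}, the part $-p^2-p\Theta'm_h$ of $L_h$ contributes at most $(\vartheta p-p^2)aZ_h+\vartheta pV_h$ to $a\dot Z_h$. The vertical diffusion contributes $-a\|\kappa^2\partial_3^2g\|_r$ to $\sum a\dot Z_h$. By \eqref{back}, \eqref{E} and $\kappa|k|\le p+1+\kappa^2n^2$,
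\begin{align*}
2\|Eg\|_r\le C\eps_0\Big(\sum_h(p+1)Z_h+\|\kappa^2\partial_3^2g\|_r\Big).
\end{align*}
We require $C\eps_0\le a\vartheta$, a condition which does not involve $\rho$. Since $g$ is odd, $\omega\ge1$ on its spectrum, so the variation of $r$ contributes at most $\frac a2\dot r\|g\|_r'$ to $\dot{\mathcal N}$. Finally,
\begin{align*}
\sup_p\big((2+3\vartheta)p-p^2\big)+\vartheta+C\kappa/\vartheta\le1+\eta^2/2
\end{align*}
for small $\kappa$. Altogether,
\begin{align}\label{N}
\dot{\mathcal N}\le(1+\eta^2/2)\mathcal N+\tfrac a2\dot r\|g\|_r'+2\|\Gamma\|_r .
\end{align}

\smallskip\noindent{\bf Step 3: closing the estimate.} Let $y(\tau)=e^{\mu(\tau-\tau_*)}$ and $r=\rho(2-y)/16$, so that $\dot r=-\rho\mu y/16$. As long as $\|g\|_r\le\delta y$, \eqref{Q} and Lemma~\ref{Llin} give
\begin{align*}
\|\Gamma\|_r\le C_\rho\delta y\|g\|_r'+C_\rho\delta^2e^{\mu'(\tau-\tau_*)}.
\end{align*}
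Here we used $\mu'\le2\mu$, and took $\kappa$ so small that $e^{-\rho\eta K_2/4}\le\delta$. If $\delta$ is small in terms of $\Theta$ and $\rho$, the first term is absorbed by the term containing $\dot r$ in \eqref{N}. Since $\mu'>1+\eta^2/2$ and $\mathcal N(0)=0$, we get
\begin{align*}
a\|g\|_r\le\mathcal N\le C_\rho\delta^2e^{\mu'(\tau-\tau_*)}\le C_\rho\delta^2y .
\end{align*}
For small $\delta$ this gives $\|g\|_r\le\delta y/100$, which closes the continuity argument.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
Let $\theta$ be the solution of Lemma~\ref{Lnonlin}. By \eqref{back}, $\|\bar\theta_{h^0}\|_{L^2}\to0$. Hence on $[\tau_*-1,\tau_*]$ we have $\|\theta_{h^0}\|_{L^2}\ge\delta/20-\delta/100-o(1)\ge\delta/30$, and
\begin{align*}
\cE(\kappa\tau_*)=\kappa^2\int_0^{\tau_*}\|\nabla\theta\|_{L^2}^2\,d\tau\ge(\kappa K_1)^2\frac{\delta^2}{900}>\frac{\delta^2}{1000}=:c .
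\end{align*}
This constant does not depend on $\theta_0$. As $\kappa\to0$ we have $\kappa\tau_*\to0$, and $\theta(0)\to\theta_0$ in $G^\rho$. Trigonometric polynomials are dense in the ball, so Lemma~\ref{LBaire} proves the first assertion.

For the second, approximate $\theta_0$ in $C^\infty$ by a Fourier truncation which lies in the $G^0$ ball. As $\eps_0$ is independent of $\rho$, the truncation lies in the $G^\rho$ ball for small $\rho>0$, and the first assertion applies.
\end{proof}

\section{Forced case when $S=S(x,t)$}

We begin with the condition \eqref{H}.

\begin{lemma}\label{LU}
The set $\mathcal U$ is open and dense in $C^\infty(\T^3)$.
\end{lemma}

\begin{proof}
Openness follows from the implicit function theorem. For any $\theta_0$, the function $\partial_3M_1^0\theta_0$ has mean zero, so it vanishes at some point, say $x=0$. The symbol $k_3\widehat M_1^0(k)$ equals $\frac23$ at $(0,1,1)$ and $\frac{20}{21}$ at $(0,1,2)$. Adding
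\begin{align*}
a_1\big(10\sin(x_2+x_3)-7\sin(x_2+2x_3)\big)+a_2\cos(x_2+x_3)
\end{align*}
to $\theta_0$ therefore preserves this zero. It changes $\partial_2\theta_0(0)$ by $3a_1$, and $\nabla\partial_3M_1^0\theta_0(0)$ by $-\frac23a_2(0,1,1)$. So \eqref{H} holds for suitable, arbitrarily small $a_1,a_2$.
\end{proof}

Fix $\theta_0\in\mathcal U$, $N$ and $\alpha$, and set
\begin{align*}
\sigma=\min(1,\alpha-1)/100,\qquad N_1=4N+12,\qquad R_0=2(N_1+7)/\sigma .
\end{align*}
By \eqref{H} there is a closed ball $\Omega$ on which $\partial_3M_1^0\theta_0$ has a strict sign $\varsigma=\pm1$ and $-\partial_2\theta_0/\partial_3M_1^0\theta_0>2R_0$. For nonzero $\chi\in C_c^\infty(\operatorname{int}\Omega)$ put $\theta_a=\theta_0-a\varsigma\partial_2(\chi^2)$, $0\le a\le1$. We fix $\chi$ so small that on $\Omega$, for all $a$,
\begin{align}\label{ratio}
\varsigma\,\partial_3M_1^0\theta_a>0,\qquad-\partial_2\theta_a/\partial_3M_1^0\theta_a>2R_0,
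\end{align}
and so small that
\begin{align}\label{drop}
4c:=\|\theta_0\|_{L^2}^2-\|\theta_1\|_{L^2}^2=2\int\chi^2|\partial_2\theta_0|-\|\partial_2(\chi^2)\|_{L^2}^2>0 .
\end{align}
We will drive the solution from $\theta_0$ to $\theta_1$ in a vanishing time by a vanishing change of the source.

Fix a smooth $S$, let $0\le\nu\le\kappa^\alpha$, and put $\lambda=\lceil\kappa^{-1/2-\sigma}\rceil$ and $\eps=(\kappa\lambda^2)^{-1/5}$. For small $\kappa$,
\begin{align}\label{par}
\eps^{-100}\le\lambda\le\eps^{-2/\sigma},\qquad\nu\lambda^2\le\eps^{12}.
\end{align}
Let $L=|\log\eps|^2$, $J=\lfloor\eps^{-4}\rfloor$, $t_l=l\eps^5L$ and $t_*=t_J\le\eps L$. Each interval $I_l=[t_l,t_{l+1}]$, $0\le l<J$, will carry one wave. On $I_l$ we use the fast time $s=\eps^{-5}(t-t_l)\in[0,L]$.

\smallskip\noindent{\bf Orders of magnitude.} We consider families of functions of $(x,\xi,s)$, indexed by $\kappa$, $\nu$ and $l$, which are trigonometric polynomials of bounded degree in $\xi\in\T$. The mean in $\xi$ is denoted by $\langle\cdot\rangle$. A family is $O(\eps^m)$ if it and each of its derivatives formed from $\partial_x$, $\partial_\xi$ and $\eps\partial_s$ are bounded by $C\eps^m|\log\eps|^C$. Here $C$ may depend on the derivative, but not on $\kappa$, $\nu$ or $l$.

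An \emph{input} is a real pair $(Y,Z)=O(\eps)$ of the following kind. The function $Y(x,t)$ is smooth on $\T^3\times[0,t_*]$. The function $Z(x,\xi,s)$ is given for $\eps\le s\le L$ on each $I_l$, satisfies $\langle Z\rangle=0$, and vanishes for $x\notin\operatorname{supp}\chi$.

An expression in the input is \emph{regular} if it is $O(1)$ for every input, and changes by $O(\eps^m)$ when the input changes by $O(\eps^m)$, for every $m\ge1$. We denote any regular expression by $\cR$. Regularity is preserved by sums, products, derivatives in $x$ and $\xi$, the operator $M$, integration in $s$ within one interval, and averages over $l$. By the chain rule, $1/\cR$ is regular if $|\cR|$ is bounded below, and $e^\cR$ is regular if $\cR$ is bounded above. The functions $s$ and $\eps/s$ are regular on $[\eps,L]$, and so is $\int_1^s\cR\,ds'/s'$.

\smallskip\noindent{\bf The ansatz.} Given an input, let $\Theta=\theta_{t/t_*}+Y$ and $U=M\Theta$. On $I_l$ define the phase by
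\begin{align*}
\partial_t\Phi+U\cdot\nabla\Phi=0,\qquad\Phi(x,t_l)=x_1 .
\end{align*}
Then $\Phi=x_1-\eps^5s\Psi$, where $\Psi(x,t)$ is the average of $U_1$ over $[t_l,t]$ along the trajectory through $(x,t)$. Gronwall's inequality for the trajectories shows that $\Psi$ is regular. Since $|\widehat M-\widehat M^0|\le C\nu|k|^4$, we have $\Psi=M_1^0\theta_{t/t_*}+O(\eps)$. By \eqref{ratio}, the function $\varsigma\partial_3\Psi$ is bounded below on $\Omega$ for small $\kappa$. For $x\in\Omega$ and $\eps\le s\le L$ we may thus define
\begin{align*}
q=\frac1{s\,\partial_3\Psi}=\eps^{-1}\cR,\qquad R=-\frac{\partial_2\Theta}{\partial_3\Psi}\in[R_0,C].
\end{align*}

Let $\varrho(s)=\varrho_0(s/\eps)\varrho_0(L-s)$, where $\varrho_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. Define $w$ and $A(x)>0$ by
\begin{align}\label{w}
w=A(x)\exp\Big(\int_1^sR\,\frac{ds'}{s'}-s\Big),\qquad\frac12\int_\eps^L\varrho^2|q|w^2\,ds=1 .
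\end{align}
Then $A$ is bounded above and below, and $\partial_sw=-(q\partial_2\Theta+1)w$. We have $w\le Cs^{R_0}$ for $s\le1$ and $w\le Cs^Ce^{-s}$ for $s\ge1$. It follows that $\log w$, $w$ and $qw^2$ are regular, and that
\begin{align}\label{small}
w=O(\eps^{R_0})\quad\text{where }\varrho\ne1 .
\end{align}
Our approximate solution is
\begin{align}\label{ansatz}
\theta=\Theta+\varrho(s)f(x,\lambda\Phi,s),\qquad f=\eps^2w\,(\chi\cos\xi+Z)=\sum_{j\ne0}f_je^{ij\xi}.
\end{align}
It is smooth on $\T^3\times[0,t_*]$, because $\lambda$ is an integer and $\varrho$ vanishes near the ends of each $I_l$.

To compute the velocity of the wave, let $\Gamma(x,y)=\Phi(y)-\Phi(x)-\nabla\Phi(x)\cdot(y-x)$. For an integer $n\ge1$ put
\begin{align*}
\mathcal M_jg(x)=\sum_{|\gamma|<n}\frac1{\gamma!}(\partial^\gamma\widehat M)(\lambda j\nabla\Phi(x))\,(-i\partial_y)^\gamma\big[e^{i\lambda j\Gamma(x,y)}g(y)\big]_{y=x}.
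\end{align*}

\begin{lemma}\label{LWKB}
Fix $j\ne0$, and let $\eps\le s\le L$.
\begin{enumerate}
\item On $\Omega$ we have $\eps^5\mathcal M_j=qe_2+\eps^5\mathcal D_j$, where $\mathcal D_j$ is a differential operator in $x$ with regular coefficients.
\item If $n$ is large in terms of $N_1$, and $g=O(1)$ is supported in $\operatorname{supp}\chi$, then
\begin{align*}
\|M(e^{i\lambda j\Phi}g)-e^{i\lambda j\Phi}\mathcal M_jg\|_{C^1(\T^3)}\le C\lambda^{-N_1-7}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $t'=\eps^5s$ and $\eta=\nabla\Phi=e_1-t'\nabla\Psi$. By homogeneity, $\widehat M(\lambda j\eta)$ is the symbol \eqref{symbol} evaluated at $\eta$ with $\nu$ replaced by $\nu\lambda^2j^2$. By \eqref{par}, at this point
\begin{align*}
B=t'^2\tilde B,\qquad D=t'^2\tilde D,\qquad\tilde D=|\eta|^2(\partial_3\Psi)^2+t'^2\tilde B^2,
\end{align*}
where $\tilde B$ and $1/\tilde D$ are regular. The first and third numerators in \eqref{symbol} are $t'^2\cR$, and the second is $t'|\eta|^2\partial_3\Psi+t'^2\cR$. Thus $\widehat M(\lambda j\eta)=e_2/(t'\partial_3\Psi)+\cR$, which accounts for $\gamma=0$.

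The quotient rule gives $(\partial^\gamma\widehat M)(\lambda j\eta)=\lambda^{-|\gamma|}\eps^{-12(|\gamma|+1)}\cR$. As $\Gamma$ vanishes to second order at $y=x$, the derivatives in $y$ produce at most $|\gamma|/2$ factors of $\lambda$. Since $\lambda^{-1/2}\eps^{-24}\le1$, the terms with $\gamma\ne0$ have regular coefficients.

(2) The set $\Sigma=\lambda j\nabla\Phi(\Omega)$ lies in the region where $|k|$ is comparable to $\lambda$ and $|k_3|\ge\lambda\eps^6/C$. Let $\psi$ be a cutoff which equals $1$ within distance $\lambda^{3/4}$ of $\Sigma$, is supported within twice that distance, and obeys $|\partial^\gamma\psi|\le C\lambda^{-3|\gamma|/4}$. By nonstationary phase, the Fourier coefficients of $e^{i\lambda j\Phi}g$ on $\operatorname{supp}(1-\psi)$ decay faster than any power of the distance to $\Sigma$. So the multiplier $(1-\psi)\widehat M$ contributes less than any power of $1/\lambda$.

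On $\operatorname{supp}\psi$ we have $D\ge\lambda^4\eps^{12}/C$, whence $|\partial^\gamma(\psi\widehat M)|\le C\lambda^{1/4-3|\gamma|/4}$. The kernel $\mathcal K$ of $\psi\widehat M$ on $\R^3$ therefore satisfies $|\mathcal K(z)|\le C_m\lambda^{13/4}(1+\lambda^{3/4}|z|)^{-m}$ for all $m$. The contribution of this multiplier is
\begin{align*}
e^{i\lambda j\Phi(x)}\int_{\R^3}\mathcal K(x-y)e^{i\lambda j\nabla\Phi(x)\cdot(y-x)}\big[e^{i\lambda j\Gamma(x,y)}g(y)\big]dy .
\end{align*}
We expand the bracket at $y=x$. Its Taylor polynomial of degree $n-1$ gives exactly $e^{i\lambda j\Phi}\mathcal M_jg$. Up to logarithms, the remainder is at most $C|x-y|^n(\lambda^{1/2}+\lambda|x-y|)^n$. The error is thus at most $C\lambda^{2-n/4}$ in $C^0$. It is at most $C\lambda^6$ in $C^2$, by (1), \eqref{null} and Sobolev embedding. Interpolation gives the claim.
\end{proof}

We fix such an $n$, and put $u=\eps^5\sum_je^{ij\xi}\mathcal M_jf_j$ and $v=-\partial_\xi^{-1}\dv u$. Since $M$ takes values in divergence free fields, Lemma~\ref{LWKB}(2) shows that $|\lambda\nabla\Phi\cdot u-v|\le C\lambda^{-N_1-7}$. Also $\langle u\cdot\nabla f+v\partial_\xi f\rangle=\dv\langle uf\rangle$ and $\eps^5\kappa=\lambda^{-2}$. Where $\varrho=1$, and up to the errors of Lemma~\ref{LWKB}(2), equation \eqref{MG} multiplied by $\eps^5$ is therefore the sum of
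\begin{align}
\partial_s\Theta&=\eps^5(S+\kappa\Delta\Theta-U\cdot\nabla\Theta)-\varrho^2\dv\langle uf\rangle,\label{mean}\\
\partial_sf&=(\nabla\Phi\,\partial_\xi+\lambda^{-1}\nabla)^2f-\eps^5U\cdot\nabla f-u\cdot\nabla\Theta\label{wave}\\
&\qquad-\big(u\cdot\nabla f+v\partial_\xi f-\dv\langle uf\rangle\big).\notag
\end{align}

\begin{lemma}\label{Liter}
For every $m$ there is an input with $Y(\cdot,0)=0$ for which \eqref{mean} holds for $0\le s\le L$, and \eqref{wave} holds for $\eps\le s\le L$, up to errors $O(\eps^m)$.
\end{lemma}

\begin{proof}
We divide \eqref{wave} by $\eps^2w$. By Lemma~\ref{LWKB}(1), $u=qfe_2+\eps^7w\cR$, and in particular $u=\eps w\cR$. The quadratic terms therefore contribute $\eps\cR$. The term $qf\partial_2\Theta$ cancels against the corresponding term in $\partial_sw$. Since $\nabla\Phi=e_1+\eps^5\cR$ and $(\partial_\xi^2+1)\cos\xi=0$, equation \eqref{wave} takes the form
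\begin{align*}
\partial_sZ-(\partial_\xi^2+1)Z=\eps\,\mathcal G(Y,Z).
\end{align*}
Here $\mathcal G$ is regular, has zero mean in $\xi$, and vanishes for $x\notin\operatorname{supp}\chi$. Given an input, define
\begin{align*}
Z'=\eps\int_\eps^se^{(s-s')(\partial_\xi^2+1)}\mathcal G(Y,Z)\,ds' .
\end{align*}
The semigroup does not amplify nonzero harmonics, so $Z'=\eps\cR$. Next, with $f$ and $u$ formed from $(Y,Z')$, define
\begin{align*}
Y'(t)=\theta_0-\theta_{t/t_*}+\int_0^t(S+\kappa\Delta\Theta-U\cdot\nabla\Theta)\,dt'-\dv\int_0^t\eps^{-5}\varrho^2\langle uf\rangle\,dt' .
\end{align*}
This function is smooth and vanishes at $t=0$. The first integral is $\eps\cR$, because $t_*\le\eps L$. Since $Z'=\eps\cR$,
\begin{align*}
\langle uf\rangle=\tfrac12\eps^4\chi^2qw^2e_2+\eps^5\cR .
\end{align*}
By \eqref{w}, each complete interval $I_l$ contributes $\eps^4\varsigma\chi^2e_2+\eps^5\cR$ to the second integral, and an incomplete one contributes $\eps^4\cR$. The second integral is thus $(t/t_*)\varsigma\chi^2e_2+\eps\cR$. The divergence of its main term cancels $\theta_0-\theta_{t/t_*}$, and so $Y'=\eps\cR$.

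We have shown that $(Y,Z)\mapsto(Y',Z')$ sends inputs to inputs, and improves a difference $O(\eps^m)$ to $O(\eps^{m+1})$. Starting from $(0,0)$, the iterates of order $m$ and $m+1$ differ by $O(\eps^{m+1})$, and their derivatives in $s$ differ by $O(\eps^m)$. The iterate of order $m$ has the required properties.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
The first assertion is Lemma~\ref{LU}. Take $m\ge R_0$ in Lemma~\ref{Liter}, define $\theta$ by \eqref{ansatz}, and let
\begin{align*}
r=\partial_t\theta+M\theta\cdot\nabla\theta-\kappa\Delta\theta-S .
\end{align*}
There are three contributions to $r$: the errors in Lemma~\ref{LWKB}(2), the errors in Lemma~\ref{Liter}, and the terms containing $f$ at times when $\varrho\ne1$, which are controlled by \eqref{small}. By \eqref{par} we have $\eps^{R_0}\le\lambda^{-N_1-7}$. Each of the three enters $r$ with a factor at most $C\lambda^7$, so $|r|\le C\lambda^{-N_1}$.

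Up to logarithms, each derivative of $\theta$ in $x$ or $t$ costs at most a factor $\lambda$. By \eqref{null} and Sobolev embedding, the space-time derivatives of $r$ of any order $p$ are thus bounded by $C_p\lambda^{p+7}$. We interpolate between the orders $0$ and $4N$ on cubes of side $1/\lambda\le t_*$ and obtain
\begin{align*}
\|r\|_{C^{2N}(\T^3\times[0,t_*])}\le C\lambda^{2N+(7-N_1)/2}\longrightarrow0 .
\end{align*}
Extend $r$ to $[t_*,1]$ by its Taylor polynomial of degree $N$ in $t$. Then $r\to0$ in $C^N(\T^3\times[0,1])$.

The function $\theta$ is an exact smooth solution on $[0,t_*]$ with datum $\theta_0$ and source $S+r$. It is uniformly bounded, $t_*\to0$, and $\theta(t_*)=\theta_1+O(\eps)$. By \eqref{energy} and \eqref{drop}, $\cE(t_*)\to2c$. The constant $c$ does not depend on $S$, and smooth sources are dense in $C^N$. Lemma~\ref{LBaire} completes the proof.
\end{proof}

\section{An example of steady anomalous dissipation for the MG system}

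Let $\nu=0$ and $S=\sin2x_3$, and fix $d>0$. Put $K_1=\lfloor d/\kappa\rfloor$, $h=(K_1,\lfloor K_1^{1/2}\rfloor)$ and $p=\kappa|h|$, so that $p\to d$. We look for a solution which depends only on $\xi=h\cdot(x_1,x_2)$ and $z=x_3$, in the form
\begin{align*}
\theta=\Theta(z)+\kappa^{1/2}f,\qquad f=\sum_{j\ge1}f_j(z)\cos j\xi .
\end{align*}
The function $\theta$, and the stream function $\psi$ below, are required to be odd in $z$ and invariant under $(\xi,z)\mapsto(\xi+\pi,z+\pi)$. In particular $\Theta$ is odd and $\pi$-periodic.

Since $u$ is divergence free, $u_3=\kappa^{-1/2}\psi_\xi$ and $h\cdot(u_1,u_2)=-\kappa^{-1/2}\psi_z$, where
\begin{align*}
\psi=\mathcal K_\kappa f=\sum_{j\ge1}\psi_j(z)\sin j\xi,\qquad\hat\psi_j(n)=\frac\kappa j\widehat M_3(jh,n)\hat f_j(n).
\end{align*}
The steady equation becomes
\begin{align}\label{steady}
\kappa^{-1/2}(\psi_\xi\theta_z-\psi_z\theta_\xi)=\kappa^{-1}p^2\theta_{\xi\xi}+\kappa\theta_{zz}+\sin2z .
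\end{align}
By \eqref{symbol}, the symbol of $\mathcal K_\kappa$ is at most $Cj/(n^2+j^2)$. It converges to $dj/(n^2+j^2)$, which defines $\mathcal K_0$.

We use the Banach spaces $H$ and $X$ of such functions $f$ and $\psi$, with $\psi_j\in C^1(\T)$ and
\begin{align*}
\|f\|_H^2=\sum_jj^2\|f_j\|_{L^2}^2,\qquad\|\psi\|_X^2=\sum_j\big(\|\psi_j'\|_{L^\infty}^2+j^2\|\psi_j\|_{L^\infty}^2\big).
\end{align*}
For $\psi=\mathcal K_\kappa f$, the Cauchy--Schwarz inequality in $n$ gives $\|\psi_j'\|_{L^\infty}+j\|\psi_j\|_{L^\infty}\le Cj^{1/2}\|f_j\|_{L^2}$. The same estimate shows that the tails in $j$ and $n$ are uniformly small in operator norm. Hence $\mathcal K_\kappa:H\to X$ is compact, and $\mathcal K_\kappa\to\mathcal K_0$ in norm.

Let $\psi^0=\sqrt d\,\sin z\sin\xi$ and $\mathcal B=\{\|\psi-\psi^0\|_X\le\sqrt d/4\}$. For $\psi\in\mathcal B$,
\begin{align}\label{psi}
|\psi_1|\ge|\sin z|/C,\qquad\sum_j\psi_j^2\le C\sin^2z .
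\end{align}
For given $\psi\in\mathcal B$, the left side of \eqref{steady} defines a bounded skew-symmetric form on $H^1(\T^2)$. By the Lax--Milgram theorem, \eqref{steady} has a unique solution $\theta\in H^1$ with the required symmetries. It depends continuously on $\psi$, and we write $f=\mathcal F_\kappa(\psi)$. We need a fixed point of $\mathcal K_\kappa\mathcal F_\kappa$. The limit of $\mathcal F_\kappa$ will be
\begin{align*}
\mathcal F_0(\psi)_j=\frac{2\psi_j\sin^2z}{j\sum_i\psi_i^2}.
\end{align*}
Expressing $\mathcal F_0$ through the bounded quotients $\psi_j/\sin z$ shows that it is a smooth map from $\mathcal B$ to $H$ with bounded derivatives.

\begin{lemma}\label{Lhom}
The norms $\|\Theta\|_{L^2}$ and $\|\mathcal F_\kappa(\psi)\|_H$ are bounded uniformly for $\psi\in\mathcal B$ and small $\kappa$. Moreover $\mathcal K_\kappa\mathcal F_\kappa\to\mathcal K_0\mathcal F_0$ in $X$, uniformly on $\mathcal B$.
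\end{lemma}

\begin{proof}
All unmarked norms are in $L^2$. The energy identity is
\begin{align}\label{sten}
e:=\kappa\|\nabla_x\theta\|^2=p^2\|f_\xi\|^2+\kappa\|\Theta'\|^2+\kappa^2\|f_z\|^2=\int\Theta\sin2z .
\end{align}
The mean in $\xi$ and the $j$-th harmonic of \eqref{steady} give
\begin{gather}
\tfrac12\sum_jj\psi_jf_j-\kappa\Theta'=\sin^2z+\text{const},\label{flux}\\
j\psi_j\Theta'+p^2j^2f_j=r_j:=\kappa^2f_j''-\kappa^{1/2}(\psi_\xi f_z-\psi_zf_\xi)_j .\label{harm}
\end{gather}
For $\phi=\zeta(z)\cos j\xi$, integration by parts gives
\begin{align*}
\int(\psi_\xi f_z-\psi_zf_\xi)\phi=\int f\psi_z\phi_\xi+\int\psi\,(f\phi_z)_\xi .
\end{align*}
Using \eqref{psi} and \eqref{sten}, we obtain
\begin{align}\label{rj}
\Big|\int r_j\zeta\Big|\le C_j(\kappa e)^{1/2}\Big(\|\zeta\|+\big\|(|\sin z|+\kappa^{1/2})\zeta'\big\|\Big).
\end{align}

Let $G(z)=\int_0^z\Theta$, which vanishes on $\pi\Z$. Hardy's inequality gives $\|G/\sin z\|\le C\|\Theta\|$. We test \eqref{harm} for $j=1$ with $\zeta=G\psi_1/(\psi_1^2+\kappa)$. For this $\zeta$ the last factor in \eqref{rj} is at most $C\|\Theta\|$, and
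\begin{align*}
\Big|\int\psi_1\Theta'\zeta+\|\Theta\|^2\Big|=\Big|\int\frac{\kappa\Theta'G}{\psi_1^2+\kappa}\Big|\le\kappa^{1/2}\|\Theta'\|\,\|G/\psi_1\|\le Ce^{1/2}\|\Theta\| .
\end{align*}
Since $\|f_1\|\le Ce^{1/2}$, it follows that $\|\Theta\|\le Ce^{1/2}$. By \eqref{sten}, $e\le\|\Theta\|$. Thus $e$, $\|\Theta\|$ and $\|f\|_H$ are bounded.

Now take any sequences $\kappa\to0$ and $\psi^\kappa\in\mathcal B$. Along a subsequence, $\psi_j^\kappa\to\psi_j$ uniformly for each $j$, and $f^\kappa=\mathcal F_\kappa(\psi^\kappa)\rightharpoonup f$ in $H$. By \eqref{rj}, $r_j\to0$ in $H^{-1}$. The functions $\psi_j^\kappa$ are uniformly Lipschitz, so $\psi_1^\kappa r_j-j\psi_j^\kappa r_1\to0$ in $H^{-1}$. This combination does not contain $\Theta'$, and in the limit it gives $j\psi_1f_j=\psi_jf_1$.

The tails of the sum in \eqref{flux} are uniformly small in $L^2$, and $\kappa\Theta'\to0$ in $L^2$. Hence $\frac12\sum j\psi_jf_j=\sin^2z+\text{const}$. By \eqref{psi}, the left side divided by $\sin z$ is in $L^2$, so the constant is zero. The two identities show that $f$ is given by the formula for $\mathcal F_0(\psi)$. By dominated convergence this is also the weak limit of $\mathcal F_0(\psi^\kappa)$. Since $\mathcal K_0$ is compact and $\mathcal K_\kappa\to\mathcal K_0$ in norm, the uniform convergence follows.
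\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T3}}]
We have $\mathcal F_0(\psi^0)=2d^{-1/2}\sin z\cos\xi$, so $\psi^0$ is a fixed point of $\mathcal K_0\mathcal F_0$. The derivative $\mathcal L$ of this map at $\psi^0$ is compact. It multiplies $\sin nz\sin j\xi$ by
\begin{align*}
-\frac2{n^2+1}\quad\text{if }j=1,\qquad\frac2{n^2+j^2}\quad\text{if }j\ge2 .
\end{align*}
None of these numbers equals $1$, so $1-\mathcal L$ is invertible on $X$. The map
\begin{align*}
\mathcal T(\psi)=\psi^0+(1-\mathcal L)^{-1}\big(\mathcal K_\kappa\mathcal F_\kappa(\psi)-\psi^0-\mathcal L(\psi-\psi^0)\big)
\end{align*}
is continuous and compact, and its fixed points are those of $\mathcal K_\kappa\mathcal F_\kappa$. By Lemma~\ref{Lhom}, $\|\mathcal T(\psi)-\psi^0\|_X\le C\|\psi-\psi^0\|_X^2+o(1)$. Schauder's theorem, applied on a small ball about $\psi^0$, gives fixed points $\psi^\kappa$, and the same bound shows that $\psi^\kappa\to\psi^0$.

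The corresponding $\theta^\kappa\in H^1(\T^2)$ solves the steady MG equation. Since $\mathcal K_\kappa$ gains one derivative, $\psi^\kappa\in H^2$ and the left side of \eqref{steady} is in $L^{3/2}$. Hence $\theta^\kappa\in W^{2,3/2}\subset H^{5/3}$ and $\nabla\psi^\kappa\in L^\infty$. Further elliptic bootstrapping shows that $\theta^\kappa$ is smooth.

By Lemma~\ref{Lhom}, $\theta^\kappa$ is bounded in $L^2$, and every weak limit is an odd $\pi$-periodic function $\Theta(z)$. Since $\psi_1^\kappa\to\sqrt d\,\sin z$ in $C^1$ and $f_1^\kappa\rightharpoonup2d^{-1/2}\sin z$, equation \eqref{harm} with $j=1$ gives $\Theta'=-2d$ on $(0,\pi)$. The symmetries then force $\Theta=d(\pi-2z)$ there. Finally, by \eqref{sten},
\begin{align*}
\kappa\|\nabla\theta^\kappa\|_{L^2}^2\longrightarrow\frac d\pi\int_0^\pi(\pi-2z)\sin2z\,dz=d ,
\end{align*}
which completes the proof.
\end{proof}

\end{document}
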